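\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{\bf Finite-size criticality with Dirichlet and Neumann boundary conditions: two-loop correlation length and the critical point of the film}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\it The $O(N)$ scalar theory between two parallel plates with Dirichlet or Neumann boundary conditions is studied in $d=4-\epsilon$ dimensions. We evaluate all two-loop contributions to the mass of the lowest mode, including their finite parts and the mixing between modes. This gives the universal scaling function of the film correlation length to order $\epsilon^{2}$. At the bulk critical temperature its amplitude is obtained in closed form for both boundary conditions. Matching to the $(d-1)$-dimensional theory carries the result through the dimensional crossover. We thereby locate the critical point of the film through orders $\epsilon^{2}\ln\epsilon$ and $\epsilon^{2}$, in terms of one known constant of the three-dimensional model. The crossover is confined to a window of width $O(\epsilon^{2})$ in the scaling variable, which lies below the bulk critical temperature and does not involve the lattice spacing.}
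\end{abstract}

\maketitle

\section{Introduction}

\par A critical system confined between plates at $z=0$ and $z=L$ has two correlation lengths. One is the bulk length $\xi=\xi_{0}t^{-\nu}$, where $t$ is the reduced temperature. The other, $\xi_{\parallel}$, governs the exponential decay of correlations along the plates. Finite-size scaling \cite{FB} states that $L/\xi_{\parallel}$ is a universal function of
\begin{equation}\label{y}
y=t\Bigl(\frac{L}{\pi\xi_{0}}\Bigr)^{1/\nu}.
\end{equation}
This function depends on the boundary conditions. It vanishes at a universal value $y_{c}$, which marks the critical point of the film.

\par Nemirovsky and Freed \cite{NF} set up the momentum space treatment of this problem for Dirichlet ($DBC$) and Neumann ($NBC$) boundary conditions and worked it out at one loop. Santos, da Silva and Leite \cite{SSL,SSL2} unified the two cases by means of an exponential representation of the modes. From the singular parts of the two- and three-loop graphs they found that bulk counterterms suffice and that $\eta$ and $\nu$ keep their bulk values, in agreement with the general theory of renormalization near a boundary \cite{Sym,Di}. They also proposed criteria for the dimensional crossover. Singular parts, however, do not distinguish one boundary condition from another. The universal information about the film lies in the finite parts.

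\par These are known only at low order. The one-loop mass enters the $O(\epsilon)$ free energy of Krech and Dietrich \cite{KD}. At $t=0$ it is also the narrow-angle limit of the $O(\epsilon)$ edge exponents of a wedge \cite{Cardy83,Bissi}. For $NBC$ a zero mode generates half-integer powers of $\epsilon$, and the first of them has been found \cite{DGS,GD,DKPW}. One-loop descriptions of the crossover were given in Refs.~\cite{OS,KaDo}. A treatment that is controlled both at the bulk and at the film critical point was singled out as an open problem in Refs.~\cite{GD,KaDo}. For periodic boundary conditions a method exists: Sachdev \cite{Sach} organized the $\epsilon$ expansion around an effective theory of the lowest mode, and Braaten and Nieto \cite{BN} performed the two-loop matching at $d=4$. To our knowledge the two-loop calculation has not been done for $DBC$ or $NBC$, where quasi-momentum is not conserved.

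\par In this work we carry it out and obtain three results. The first is the scaling function of $L/\xi_{\parallel}$ to $O(\epsilon^{2})$, Eq.~(\ref{M2}). The second is its value at $t=0$ in closed form, Eqs.~(\ref{ampN}) and (\ref{ampD}). The third is $y_{c}$ through $O(\epsilon^{2})$, Eqs.~(\ref{ycN}) and (\ref{ycD}). We use the exponential representation of Ref.~\cite{SSL} and the matching method of Refs.~\cite{Sach,BN}. The use of a lattice constant to fix a second-order shift of a critical temperature follows Ref.~\cite{AMT}. All results are expansions in renormalized perturbation theory, and nothing is claimed about their convergence.

\par Section II contains the diagrams, which are renormalized in Sec.~III. The dimensional crossover is treated in Sec.~IV and the universal amplitudes in Sec.~V. Section VI discusses checks and crossover criteria, and Sec.~VII concludes. The sunset integral is computed in Appendix A and its special values in Appendix B.

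\section{Two-loop diagrams for the lowest mode}

\subsection{Feynman rules in the exponential representation}

\par The bare Lagrangian density of the $N$-component field is
\begin{equation}
\mathcal{L}=\frac12|\nabla\phi_{0}|^{2}+\frac12 m_{0}^{2}\phi_{0}^{2}+\frac{\lambda_{0}}{4!}(\phi_{0}^{2})^{2}.
\end{equation}
We use dimensional regularization, in which $DBC$ describe two ordinary surfaces and $NBC$ two critically enhanced (special) ones \cite{Di,GD}. We set $L=\pi$, choose the renormalization scale $\mu=\pi/L=1$, and write
\begin{equation}
\lambda_{0}=\kappa g_{0},\qquad \kappa=16\pi^{2}\Bigl(\frac{e^{\gamma}}{4\pi}\Bigr)^{\epsilon/2},\qquad a=\frac{N+2}{6},\qquad D=d-1,
\end{equation}
with $\gamma$ the Euler constant.

\par For $NBC$ ($\tau=1$) the modes are $u_{0}=\pi^{-1/2}$ and $u_{n}=(2/\pi)^{1/2}\cos nz$. For $DBC$ ($\tau=-1$) they are $u_{n}=(2/\pi)^{1/2}\sin nz$, $n\geq1$. The index $j$ of the lowest mode and its quartic overlap $s$ are
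\begin{equation}
j=\frac{1-\tau}{2},\qquad s=2\pi\int_{0}^{\pi}u_{j}^{4}\,dz=2+j .
\end{equation}
In this section $m$ stands for the bare mass. We put $\omega_{n}=(n^{2}+m^{2})^{1/2}$ and $\omega=\omega_{j}$, and assume $\omega^{2}>0$. If $G_{n}(\rho)$ is the $D$-dimensional propagator of mass $\omega_{n}$, the free propagator of the film is
\begin{equation}\label{prop}
G=P(\rho,z-z')+\tau P(\rho,z+z'),\qquad P(\rho,\theta)=\frac{1}{2\pi}\sum_{n\in\mathbb{Z}}e^{in\theta}G_{n}(\rho).
\end{equation}
The graphs below converge for $d<2$ and are continued analytically in $d$.

\par The two-point function is a matrix in the mode indices. Its lowest pole lies at $p^{2}=-M^{2}$, where
\begin{equation}
M=\frac{L}{\pi\xi_{\parallel}} .
\end{equation}
The one-loop self-energy is the potential $V(z)=\lambda_{0}aG(0;z,z)$, which is not diagonal in the modes. Second-order perturbation theory for the lowest eigenvalue gives
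\begin{equation}\label{pole}
M^{2}=\omega^{2}+V_{jj}-\sum_{k>j}\frac{V_{jk}^{2}}{k^{2}-j^{2}}+\Sigma_{\rm tt}-\frac{a}{3}g_{0}^{2}\,\mathcal{S}+O(g_{0}^{3}).
\end{equation}
Here $\Sigma_{\rm tt}$ is the $jj$ element of the double tadpole and $\mathcal{S}$ is that of the sunset at $p^{2}=-\omega^{2}$.

\subsection{Tadpole diagrams}

\par The one-loop integrals that occur are
\begin{equation}\label{in}
i_{n}=\frac{\kappa}{2\pi}G_{n}(0)=-2k_{\epsilon}\,\omega_{n}^{1-\epsilon},\qquad
k_{\epsilon}=\frac{e^{\gamma\epsilon/2}\,\Gamma(\frac{1+\epsilon}{2})}{\sqrt{\pi}\,(1-\epsilon)}=\frac{2^{-\epsilon}}{1-\epsilon}\Bigl[1+\frac{\pi^{2}\epsilon^{2}}{16}+\dots\Bigr],
\end{equation}
and the bubbles $b_{kl}=(i_{k}-i_{l})/(l^{2}-k^{2})$ and $b_{kk}=-i_{k}'$. A prime on a function of $m^{2}$ denotes $\partial/\partial m^{2}$. At $\epsilon=0$ one has $i_{n}=-2\omega_{n}$ and $b_{kl}=2/(\omega_{k}+\omega_{l})$.

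\par Let $J=\sum_{n\neq0}i_{n}$. By Eq.~(\ref{prop}),
\begin{equation}
V(z)=g_{0}a\sum_{n}v_{n}e^{2inz},\qquad v_{0}=J+(1+\tau)i_{0},\qquad v_{n}=\tau i_{n}\quad(n\neq0).
\end{equation}
Its matrix elements vanish for odd $k-l$. Otherwise they equal $g_{0}a[v_{(k-l)/2}+\tau v_{(k+l)/2}]$, with a factor $2^{-1/2}$ for each zero index. In particular
\begin{equation}\label{T}
V_{jj}=g_{0}a\,\T,\qquad \T=s\,i_{j}+2\sum_{n>j}i_{n}.
\end{equation}
Next write $\pi u_{j}^{2}=\sum_{n}f_{n}e^{2inz}$, so that $f_{0}=1$ and $f_{\pm1}=-j/2$. The double tadpole is a trace over functions of parity $\tau$. Inserting the projector on that parity gives
\begin{equation}\label{tt}
\Sigma_{\rm tt}=-(g_{0}a)^{2}\sum_{k,l\in\mathbb{Z}}f_{(k-l)/2}\,b_{kl}\bigl[v_{(k-l)/2}+\tau v_{(k+l)/2}\bigr].
\end{equation}

\par Consider $NBC$ first. Here $v_{0}=\T$, and the sum in Eq.~(\ref{tt}) equals $-\T\T'+\sum_{k\neq0}b_{kk}i_{k}$. The last summand is proportional to $\omega_{k}^{-2\epsilon}$, so its sum tends to $-4\zeta(0)=2$. The mixing sum in Eq.~(\ref{pole}) is $(g_{0}a)^{2}$ times
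\begin{equation}
\sum_{n\geq1}\frac{i_{n}^{2}}{2n^{2}}\;\longrightarrow\;2\zeta(0)+2m^{2}\zeta(2)=\frac{\pi^{2}m^{2}}{3}-1 .
\end{equation}

\par For $DBC$ the terms containing the mode zero drop out of Eq.~(\ref{tt}). With $\T=J+i_{1}$, its sum becomes $-\T\T'+2\sum_{n\geq2}(b_{nn}-b_{n+1,n-1})(i_{n}-i_{1})$. The mixing elements are $V_{1,2n+1}=g_{0}a(i_{n+1}-i_{n})$. Both sums converge at $\epsilon=0$, where they add up to
\begin{equation}\label{Xsum}
\sum_{n\geq1}\frac{(\omega_{n+1}-\omega_{n})^{2}}{n(n+1)}+4\sum_{n\geq2}(\omega_{n}-\omega_{1})\Bigl[\frac{\omega_{n+1}-\omega_{n-1}}{2n}-\frac{1}{\omega_{n}}\Bigr].
\end{equation}
We sum by parts. The part of the second sum with prefactor $\omega_{n}$ cancels the products $\omega_{n}\omega_{n+1}$ in the first, and the two together give $3+2\omega_{1}^{2}-2\omega_{1}\omega_{2}$. The part with prefactor $\omega_{1}$ gives $2\omega_{1}\omega_{2}+\omega_{1}^{2}-4\omega_{1}-4\omega_{1}^{3}\sum_{n\geq2}[(n^{2}-1)\omega_{n}]^{-1}$.

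\par In unified form, the third and fourth terms of Eq.~(\ref{pole}) therefore equal $(g_{0}a)^{2}[\T\T'-X+O(\epsilon)]$, with
\begin{subequations}\label{X}
\begin{eqnarray}
X&=&1+\frac{\pi^{2}}{3}\,\omega^{2}\qquad(NBC),\\
X&=&3-4\omega+3\omega^{2}-4\omega^{3}\sum_{n\geq2}\frac{1}{(n^{2}-1)\,\omega_{n}}\qquad(DBC).
\end{eqnarray}
\end{subequations}

\subsection{The sunset diagram}

\par We have $\mathcal{S}=\kappa^{2}\int d^{D}\rho\,e^{ip\cdot\rho}\,W(\rho)$, where $W=\int dz\,dz'\,u_{j}(z)u_{j}(z')G^{3}$. The integrand of $W$ is even and $2\pi$-periodic in $z$ and $z'$. Hence $z-z'$ and $z+z'$ can be averaged as independent angles, and
\begin{eqnarray}\label{W}
W&=&\int_{-\pi}^{\pi}d\theta\,\Bigl[\cos j\theta\,\Bigl(P^{3}+\frac{3\tau}{2\pi}G_{0}P^{2}\Bigr)+\frac{3j}{2\pi}G_{1}P^{2}\Bigr]\nonumber\\
&=&\frac{1}{4\pi^{2}}\Bigl[\sum_{k+l+n=j}G_{k}G_{l}G_{n}+3\tau G_{0}\sum_{k+l=j}G_{k}G_{l}+3jG_{1}\sum_{k}G_{k}^{2}\Bigr].
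\end{eqnarray}
All indices run over $\mathbb{Z}$. For $DBC$, $G_{0}$ cancels. Let $w(\rho)$ denote the last bracket with each $G_{n}$ replaced by $e^{-\omega_{n}\rho}$. In Appendix A we show that
\begin{equation}\label{Spoles}
\mathcal{S}=\frac{6\T}{\epsilon}+m^{2}\Bigl(\frac{6}{\epsilon^{2}}-\frac{5}{2\epsilon}\Bigr)+S+O(\epsilon),
\end{equation}
where $\T$ keeps its full dependence on $\epsilon$. With $\ell=\gamma+\ln\delta$, the finite part is
\begin{eqnarray}\label{S}
S&=&\lim_{\delta\to0}\Bigl\{4\int_{\delta}^{\infty}\frac{d\rho}{\rho}\,\frac{\sinh\omega\rho}{\omega\rho}\,w(\rho)-\frac{3}{\delta^{2}}-\frac{6(1+\tau)}{\delta}+6\T_{0}\,\ell\nonumber\\
&&\qquad\quad+\,m^{2}\Bigl(6\ell^{2}-5\ell+\frac{\pi^{2}}{2}-\frac{113}{24}\Bigr)-\frac{j}{3}\Bigr\}.
\end{eqnarray}
Here $\T_{0}$ is the finite part of $\T$, given next.

\section{Renormalization and the scaling function}

\par In Eq.~(\ref{T}) we subtract the first two terms of the large-$n$ expansion of $\omega_{n}^{1-\epsilon}$ and sum them with zeta functions. Using $\zeta(1+\epsilon)=1/\epsilon+\gamma-\gamma_{1}\epsilon+\dots$, we find
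\begin{equation}\label{Texp}
\T=-\frac{2m^{2}}{\epsilon}+\T_{0}+\epsilon\T_{1}+O(\epsilon^{2}),\quad \T_{0}=H_{0}-2s\omega,\quad \T_{1}=H_{1}-2s\omega(1-\ln2\omega).
\end{equation}
The modes $n>j$ contribute
\begin{subequations}\label{H}
\begin{eqnarray}
H_{0}&=&\tfrac13+4j-4E_{0}-2m^{2}(\gamma-\ln2-j),\\
H_{1}&=&-4\zeta'(-1)+(1-\ln2)\bigl(\tfrac13+4j-4E_{0}\bigr)-4E_{1}\nonumber\\
&&+\,2m^{2}\Bigl[\gamma_{1}+(\gamma-j)\ln2-\frac{\ln^{2}2}{2}-\frac{\pi^{2}}{16}\Bigr],\\
E_{0}&=&\sum_{n>j}\Bigl[\omega_{n}-n-\frac{m^{2}}{2n}\Bigr],\qquad
E_{1}=\sum_{n>j}\Bigl[n\ln n-\omega_{n}\ln\omega_{n}+\frac{m^{2}(1+\ln n)}{2n}\Bigr].\qquad
\end{eqnarray}
\end{subequations}
These functions are analytic in $m^{2}$ near $m^{2}=-j$, where $\omega$ vanishes.

\par From now on $m$ and $g$ are the renormalized parameters of the bulk theory in the $\overline{\rm MS}$ scheme \cite{KS}:
\begin{equation}\label{Z}
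m_{0}^{2}=m^{2}\Bigl[1+\frac{2ag}{\epsilon}+g^{2}\Bigl(\frac{4a^{2}+2a}{\epsilon^{2}}-\frac{5a}{6\epsilon}\Bigr)\Bigr],\qquad g_{0}=g\Bigl[1+\frac{(2a+2)g}{\epsilon}\Bigr].
\end{equation}
Insert these into Eq.~(\ref{pole}). The coefficient of $g$ is $a(\T+2m^{2}/\epsilon)$, and that of $g^{2}$ is
\begin{equation}
a^{2}\Bigl[\Bigl(\T+\frac{2m^{2}}{\epsilon}\Bigr)\Bigl(\T'+\frac{2}{\epsilon}\Bigr)-X\Bigr]+a\Bigl[\frac{2\T}{\epsilon}+\frac{2m^{2}}{\epsilon^{2}}-\frac{5m^{2}}{6\epsilon}-\frac{\mathcal{S}}{3}\Bigr].
\end{equation}
By Eqs.~(\ref{Spoles}) and (\ref{Texp}) both are finite for every $m^{2}>-j$. The bulk counterterms thus remove all poles, and we are left with
\begin{equation}\label{M2}
\Bigl(\frac{L}{\pi\xi_{\parallel}}\Bigr)^{2}=j+m^{2}+ga(\T_{0}+\epsilon\T_{1})+g^{2}\Bigl[a^{2}(\T_{0}\T_{0}'-X)-\frac{a}{3}S\Bigr]+O(\epsilon^{3}).
\end{equation}
In the scaling limit $g$ takes its fixed point value,
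\begin{equation}\label{gstar}
g=\frac{3\epsilon}{N+8}\Bigl[1+\frac{3(3N+14)}{(N+8)^{2}}\epsilon+O(\epsilon^{2})\Bigr].
\end{equation}
In second-order terms we may therefore replace $\epsilon$ by $(2a+2)g$.

\par It remains to express $m^{2}$ through $y$. At the fixed point $m^{2}/\mu^{2}\propto t\mu^{-1/\nu}$, so that $m^{2}=Cy$. We take $\xi$ to be the true (exponential) bulk correlation length. Since $y=1$ means $\xi=1$, the constant $C$ is the value of $m^{2}$ at which the bulk pole mass equals one.

\par The bulk pole mass is given by Eq.~(\ref{M2}) with $j=X=0$ and $\T=e^{\gamma\epsilon/2}\Gamma(\frac{\epsilon}{2}-1)m^{2-\epsilon}$. At $m=1$ this gives $\T_{0}=-1$, $\T_{0}'=0$ and $\T_{1}=-\frac12-\frac{\pi^{2}}{24}$. The on-shell bulk sunset with three unit masses is \cite{BGS}
\begin{equation}
\mathcal{S}=-e^{\gamma\epsilon}\,\Gamma^{2}\Bigl(1+\frac{\epsilon}{2}\Bigr)\Bigl[\frac{6}{\epsilon^{2}}+\frac{17}{2\epsilon}+\frac{59}{8}+O(\epsilon)\Bigr],
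\end{equation}
which corresponds to $S=-35/8$ in Eq.~(\ref{Spoles}). Hence
\begin{equation}\label{C}
m^{2}=Cy,\qquad C=1+ga+\epsilon ga\Bigl(\frac12+\frac{\pi^{2}}{24}\Bigr)-\frac{35}{24}ag^{2}+O(\epsilon^{3}).
\end{equation}
Equations (\ref{M2}), (\ref{gstar}) and (\ref{C}) give the scaling function to $O(\epsilon^{2})$ at any fixed $y>-j$. For $DBC$ this range includes temperatures below the bulk critical one.

\section{Dimensional crossover}

\par As $\omega\to0$, the term $\T_{0}\T_{0}'$ in Eq.~(\ref{M2}) grows like $1/\omega$. The sunset grows logarithmically (Appendix B):
\begin{equation}\label{Ssmall}
S=4s^{2}\Bigl(\frac32-\ln8\omega\Bigr)+S_{h}+O(\omega),
\end{equation}
where $S_{h}$ is a constant. Both singularities come from the lowest mode. All other modes remain massive and can be integrated out \cite{Sach,BN,GD}. This leaves the $D$-dimensional theory
\begin{equation}\label{eff}
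\mathcal{L}_{\rm eff}=\frac12|\nabla\varphi|^{2}+\frac12 r\varphi^{2}+\frac{\lambda_{3}}{4!}(\varphi^{2})^{2},\qquad \lambda_{3}=8\pi sg+O(g^{2}).
\end{equation}
Let $r$ be its $\overline{\rm MS}$ mass at the scale $\mu_{3}$. For $D\to3$ the two-loop pole mass of this theory is (see Ref.~\cite{BN} for $N=1$)
\begin{equation}\label{M3}
M^{2}=r-2sga\sqrt{r}+2s^{2}g^{2}a^{2}-\frac{4s^{2}}{3}ag^{2}\Bigl[\ln\frac{\mu_{3}}{8\sqrt{r}}+\frac32\Bigr].
\end{equation}
The last three terms are its tadpole, double tadpole and on-shell sunset.

\par We fix $r$ by comparing Eqs.~(\ref{M2}) and (\ref{M3}) for $\epsilon^{1/2}\ll\omega\ll1$. In the former,
\begin{equation}
\T_{0}\T_{0}'=H_{0}H_{0}'-\frac{sH_{0}}{\omega}+2s^{2}+O(\omega).
\end{equation}
In the latter, $\sqrt{r}=\omega+gaH_{0}/2\omega+\dots$. The terms in $1/\omega$ and $\ln\omega$ agree, and the remaining ones give
\begin{equation}\label{r}
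r=j+m^{2}+ga(H_{0}+\epsilon H_{1})+g^{2}\Bigl[a^{2}(H_{0}H_{0}'-1-2j)-\frac{a}{3}\bigl(S_{h}-4s^{2}\ln\mu_{3}\bigr)\Bigr].
\end{equation}
We have used $X=1+2j$ at $\omega=0$, and the second-order coefficients are taken at $m^{2}=-j$. The parameter $r$ is generated by massive modes and is analytic in $m^{2}$. Equation (\ref{r}) therefore holds for $j+m^{2}=O(\epsilon)$ of either sign.

\par The film is critical when the theory (\ref{eff}) is. In three dimensions this happens, by dimensional analysis, at
\begin{equation}\label{cN}
r=c_{N}\lambda_{3}^{2}\qquad\text{for}\qquad \mu_{3}=\lambda_{3}/3 .
\end{equation}
The number $c_{N}$ is not perturbative. Published lattice determinations in exactly this convention give \cite{AM,Sun}
\begin{equation}
c_{1}=0.0015249(48),\qquad c_{2}=0.0019201(21),\qquad c_{4}=0.002558(16).
\end{equation}
As usual in the $\epsilon$ expansion, we take this critical value to vary smoothly with $D$. Apart from the decoupling of massive modes, this is the only input beyond perturbation theory.

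\par We now solve Eqs.~(\ref{r}) and (\ref{cN}) for $m^{2}$. The shift of the argument of $H_{0}$ cancels the term $H_{0}H_{0}'$, and we obtain
\begin{equation}\label{mc}
Cy_{c}=-j-ga(H_{0}+\epsilon H_{1})+g^{2}\Bigl[(1+2j)a^{2}+\frac{a}{3}\Bigl(S_{h}-4s^{2}\ln\frac{8\pi sg}{3}\Bigr)+64\pi^{2}s^{2}c_{N}\Bigr],
\end{equation}
with $H_{0}$ and $H_{1}$ evaluated at $m^{2}=-j$.

\par The error follows from power counting, since near $y_{c}$ the only scale of the theory (\ref{eff}) is $\lambda_{3}=O(\epsilon)$. We have omitted the three-loop part of $r$, the $O(g^{2})$ part of $\lambda_{3}$ and the difference between $D$ and $3$. Each contributes $\epsilon^{3}$ times at most two logarithms. The operator $\varphi^{6}$, derivative couplings and the rescaling of $\varphi$ have coefficients $O(g^{2})$ and enter at order $\epsilon^{4}$, up to logarithms. The error in Eq.~(\ref{mc}) is thus $O(\epsilon^{3}\ln^{2}\epsilon)$.

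\section{Universal amplitudes for $NBC$ and $DBC$}

\subsection{Correlation length at the bulk critical point}

\par Let $\alpha=(N+2)/(N+8)$. For $NBC$ at $m=0$, Eq.~(\ref{H}) and Appendix B give
\begin{eqnarray}\label{dataN}
&&H_{0}=\tfrac13,\qquad H_{0}'=-2(\gamma-\ln2),\qquad H_{1}=\tfrac13(1-\ln2)-4\zeta'(-1),\nonumber\\
&&S_{h}=-8+14\ln2+24\zeta'(-1)-12\ln2\pi .
\end{eqnarray}
Since $r=ga/3+\dots$ is much larger than $\lambda_{3}^{2}$, we can insert Eq.~(\ref{r}) into Eq.~(\ref{M3}). The scale $\mu_{3}$ cancels, and
\begin{eqnarray}\label{ampN}
\Bigl(\frac{L}{\pi\xi_{\parallel}}\Bigr)^{2}&=&\frac{\alpha\epsilon}{6}-\sqrt{\frac23}\,(\alpha\epsilon)^{3/2}+\epsilon^{2}\Bigl\{\frac{\alpha(3N+14)}{2(N+8)^{2}}+\alpha^{2}\Bigl[\frac{23}{12}-\frac{\gamma}{6}-2\zeta'(-1)\Bigr]\nonumber\\
&&+\,\frac{\alpha}{N+8}\Bigl[4\ln\frac{8\alpha\epsilon}{3}-7-24\zeta'(-1)+6\ln2\pi\Bigr]\Bigr\}+O(\epsilon^{5/2}\ln\epsilon).
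\end{eqnarray}
The first two terms follow from the one-loop theory of Refs.~\cite{DGS,GD}. The terms in $\epsilon^{2}\ln\epsilon$ and $\epsilon^{2}$ are new.

\par For $DBC$ at $m=0$ we have $\omega=1$, and Eq.~(\ref{M2}) applies directly with
\begin{eqnarray}\label{dataD}
&&\T_{0}=-\tfrac53,\qquad \T_{0}'=-1-2(\gamma-\ln2),\qquad \T_{1}=-\tfrac53(1-\ln2)-4\zeta'(-1),\nonumber\\
&&X=1,\qquad S=6\T_{1}-\tfrac13 .
\end{eqnarray}
The value of $S$ is derived in Appendix B. All terms in $\ln2$ cancel, leaving
\begin{equation}
M^{2}=1-\frac53ga+g^{2}\Bigl\{a^{2}\Bigl[\frac{10\gamma-8}{3}-8\zeta'(-1)\Bigr]+\frac{a}{9}\Bigr\}.
\end{equation}
Taking the square root and using Eq.~(\ref{gstar}), we find
\begin{equation}\label{ampD}
\frac{L}{\pi\xi_{\parallel}}=1-\frac{5\alpha}{12}\epsilon-\Bigl\{\frac{\alpha(22N+101)}{6(N+8)^{2}}+\alpha^{2}\Bigl[\frac{121}{288}-\frac{5\gamma}{12}+\zeta'(-1)\Bigr]\Bigr\}\epsilon^{2}+O(\epsilon^{3}).
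\end{equation}
The $O(\epsilon)$ term agrees with the narrow-wedge limit of Ref.~\cite{Cardy83}. The $O(\epsilon^{2})$ term is new.

\subsection{Critical point of the film}

\par For $NBC$, Eqs.~(\ref{C}), (\ref{mc}) and (\ref{dataN}) yield
\begin{eqnarray}\label{ycN}
y_{c}&=&-\frac{ga}{3}+g^{2}\Bigl\{a^{2}\Bigl[\frac23(1+\ln2)+8\zeta'(-1)\Bigr]+256\pi^{2}c_{N}\nonumber\\
&&\qquad\qquad-\,a\Bigl[\frac{10}{3}-16\zeta'(-1)+4\ln2\pi+\frac{16}{3}\ln\frac{8\pi g}{3}\Bigr]\Bigr\}.
\end{eqnarray}
For $DBC$ the same equations yield
\begin{eqnarray}\label{ycD}
y_{c}&=&-1-(H_{0}-1)ga-g^{2}\Bigl\{a^{2}\Bigl[2H_{1}-H_{0}-3-\frac{\pi^{2}}{12}\Bigr]-576\pi^{2}c_{N}\nonumber\\
&&\qquad\qquad+\,a\Bigl[2H_{1}+\frac{11}{24}-\frac{\pi^{2}}{12}-\frac{S_{h}}{3}+12\ln8\pi g\Bigr]\Bigr\}.
\end{eqnarray}
The constants in Eq.~(\ref{ycD}) are the convergent series (\ref{H}) and (\ref{ShD}) at $m^{2}=-1$. There $E_{0}=-0.027959$ and $E_{1}=0.025844$, so that
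\begin{equation}
H_{0}=2.2133,\qquad H_{1}=4.3682,\qquad S_{h}\simeq-10.45 .
\end{equation}
In both formulas $g$ is given by Eq.~(\ref{gstar}) and the error is $O(\epsilon^{3}\ln^{2}\epsilon)$. For the Ising case $N=1$ they read
\begin{subequations}\label{Ising}
\begin{eqnarray}
-y_{c}&=&\tfrac{1}{18}\,\epsilon+\epsilon^{2}\bigl(\tfrac{8}{27}\ln\epsilon+0.66\bigr)\qquad(NBC),\\
-y_{c}&=&1+0.2022\,\epsilon+\epsilon^{2}\bigl(\tfrac23\ln\epsilon+1.31\bigr)\qquad(DBC).
\end{eqnarray}
\end{subequations}
By Eq.~(\ref{y}), the critical temperature of the film is shifted by $t_{c}(L)=y_{c}(\pi\xi_{0}/L)^{1/\nu}$.

\section{Discussion}

\par The calculation can be checked in several ways.

\par {\it i)} The poles in Eq.~(\ref{Spoles}) were computed without reference to Eq.~(\ref{Z}). Their cancellation, which includes the nonpolynomial term $\T/\epsilon$, reproduces the two-loop bulk mass counterterm and hence the exponent $\nu$ of Ref.~\cite{SSL}.

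\par {\it ii)} On a circle of length $2\pi$ the terms due to reflections are absent. Then $j=0$, $s=1$ and $X=0$, and the steps of Appendix B give $S_{h}=-2+2\ln2+24\zeta'(-1)$. For $N=1$ and $\epsilon=m=0$ the matching gives
\begin{equation}
r=\frac{g}{6}\Bigl\{1+g\bigl[4\ln\mu_{3}+2-\gamma-\ln2-24\zeta'(-1)\bigr]\Bigr\}.
\end{equation}
This is Eq.~(26) of Ref.~\cite{BN} at $2\pi T=\mu=1$.

\par {\it iii)} At $m=\epsilon=0$ the one-loop potential is $V=ga(\frac13+\tau/\sin^{2}z)$. Its lowest eigenvalue is $ga/3+\beta^{2}$, where $\beta(\beta-1)=\tau ga$ and $\beta\to j$ as $g\to0$. The second-order term is $\tau g^{2}a^{2}$, in agreement with the mixing sums of Sec.~II.

\par We turn to the dimensional crossover. In Ref.~\cite{SSL} the finite part of the one-loop vertex was compared with a cutoff logarithm. The expansion was concluded to fail for $L\leq\pi a_{0}$ ($DBC$) and for $L\leq2\pi\xi/[3\ln(\xi/a_{0})]$ ($NBC$), where $a_{0}$ is the lattice spacing. Our results replace these conditions by a universal one. The loop expansion parameter of the theory (\ref{eff}) is
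\begin{equation}
\frac{(N+8)\lambda_{3}}{48\pi M}=\frac{\pi s\epsilon}{2}\,\frac{\xi_{\parallel}}{L},
\end{equation}
which involves the correlation length of the film and not that of the bulk.

\par At $t=0$ this parameter is $O(\epsilon)$ for $DBC$ and $O(\epsilon^{1/2})$ for $NBC$. No crossover to $(d-1)$-dimensional criticality occurs for $t\geq0$, however small $L/\xi$ is. The logarithm found for $DBC$ in Ref.~\cite{SSL} disappears with the choice $\mu=\pi/L$. The term proportional to $\xi/L$ found for $NBC$ is cut off by the induced mass, as in Ref.~\cite{DGS}.

\par The expansion parameter reaches unity only for $y-y_{c}=O(\epsilon^{2})$. In that window $M=\lambda_{3}\,\mathcal{M}_{N}[(y-y_{c})/\lambda_{3}^{2}]$ to leading order, where $\mathcal{M}_{N}$ is the crossover function of the theory (\ref{eff}). The exponents at $y_{c}$ are then those of dimension $d-1$.

\par Finally we consider finite $\epsilon$. At $\epsilon=1$, Eq.~(\ref{ampD}) gives $L/\xi_{\parallel}\simeq2.44$ for $N=1$ and $2.31$ for $N=2$. The first-order values are $2.71$ and $2.62$. At $\epsilon=2$ and $N=1$, the first- and second-order values are $0.72\pi$ and $0.38\pi$, and they bracket the exact value $\pi/2$ of the Ising strip with free edges \cite{Cardy84}.

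\par Equations (\ref{ampN}) and (\ref{Ising}) behave differently. At $\epsilon=1$ their second-order terms exceed the first-order ones, and the reduced theory is two-dimensional instead of nearly three-dimensional. They are statements about small $\epsilon$, and we draw no estimate for $d=3$ from them.

\section{Concluding remarks}

\par We have extended the two-loop analysis of films with $DBC$ and $NBC$ from the singular parts, which return the bulk exponents, to the finite parts, which depend on the boundary conditions. The outcome is a description of $\xi_{\parallel}$ from the high-temperature regime down to the critical point of the film. It involves a single nonperturbative constant at $y_{c}$, and that constant is the same for both boundary conditions.

\par The method uses only the image form of the propagator, so it should also apply to mixed Dirichlet--Neumann plates. A quantitative prediction of $y_{c}$ in $d=3$ would require a resummation that incorporates the two-dimensional reduced theory, which we have not attempted.

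\appendix

\section{The sunset integral in dimensional regularization}

\par We split the integral defining $\mathcal{S}$ at $\rho=\delta$. For $\rho>\delta$ we may set $\epsilon=0$. There $G_{n}=e^{-\omega_{n}\rho}/4\pi\rho$, and the angular average of $e^{ip\cdot\rho}$ is $\sinh(\omega\rho)/\omega\rho$. This produces the integral in Eq.~(\ref{S}).

\par For $\rho<\delta$ we first take $m^{2}>0$. By Poisson summation, $P$ is a sum of bulk propagators over images. With $x^{2}=\rho^{2}+\theta^{2}$ and $|\theta|\leq\pi$,
\begin{equation}
P=A\,x^{2-d}\Bigl[1+\frac{m^{2}x^{2}}{2\epsilon}\Bigr]+\frac{1}{\kappa}\sum_{n}i_{n}+O(x^{2}\ln x),\qquad A=\frac{\Gamma(1-\frac{\epsilon}{2})}{4\pi^{2-\epsilon/2}}.
\end{equation}
The poles of the displayed terms cancel each other, as they must since $P$ is finite at $\epsilon=0$. Similarly $G_{n}=\bar{A}\rho^{2-D}+2\pi i_{n}/\kappa+O(\rho)$, with $\bar{A}\to1/4\pi$.

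\par We insert these expansions into the first line of Eq.~(\ref{W}). In the singular terms the $\theta$ integral can be extended to the real line, since the difference is integrable at $\rho=0$. We then use
\begin{equation}
\int_{-\infty}^{\infty}\frac{d\theta}{x^{2\chi}}=B(\chi)\,\rho^{1-2\chi},\qquad B(\chi)=\frac{\sqrt{\pi}\,\Gamma(\chi-\frac12)}{\Gamma(\chi)} .
\end{equation}
From here on $\chi=3-\frac32\epsilon$. The terms of $W$ that are not integrable against $\rho^{2}d\rho$ are
\begin{eqnarray}
W&\simeq&A^{3}B(\chi)\rho^{1-2\chi}+A^{3}\Bigl\{\frac{3m^{2}}{2\epsilon}B(\chi-1)-\frac{j}{2}\bigl[B(\chi-1)-B(\chi)\bigr]\Bigr\}\rho^{3-2\chi}\nonumber\\
&&+\,3A^{2}B(d-2)\,\rho^{5-2d}\Bigl[\frac{\T}{\kappa}+\frac{1+\tau}{4\pi}\bar{A}\rho^{2-D}\Bigr].
\end{eqnarray}
The rest is $O(\rho^{-2}\ln\rho)$ and does not contribute as $\delta\to0$.

\par The angular average of $e^{ip\cdot\rho}$ is $1+(j+m^{2})\rho^{2}/2D+\dots$, and $B(\chi)/B(\chi-1)=3(1-\epsilon)/(4-3\epsilon)$. The region $\rho<\delta$ therefore contributes
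\begin{equation}\label{inner}
-\frac{3}{\delta^{2}}-\frac{6(1+\tau)}{\delta}+3Q_{1}\T\,\frac{\delta^{\epsilon}}{\epsilon}+Q_{2}\frac{\delta^{2\epsilon}}{2\epsilon}\Bigl[m^{2}\Bigl(\frac{3}{2\epsilon}+\frac18+\frac{\epsilon}{96}\Bigr)-\frac{j\epsilon}{12}\Bigr].
\end{equation}
With $\mathcal{A}_{D}=2\pi^{D/2}/\Gamma(D/2)$, the coefficients are
\begin{subequations}
\begin{eqnarray}
Q_{1}&=&\kappa\mathcal{A}_{D}A^{2}B(d-2)=2\exp\Bigl[\gamma\epsilon+\Bigl(\frac{7\pi^{2}}{48}-1\Bigr)\epsilon^{2}+\dots\Bigr],\\
Q_{2}&=&\kappa^{2}\mathcal{A}_{D}A^{3}B(\chi-1)=8\exp\Bigl[\Bigl(2\gamma-\frac12\Bigr)\epsilon+\frac{3\pi^{2}-23}{8}\epsilon^{2}+\dots\Bigr].
\end{eqnarray}
\end{subequations}
By Eq.~(\ref{Texp}), the third term of Eq.~(\ref{inner}) is
\begin{equation}
\frac{6\T}{\epsilon}+6\T_{0}\ell-m^{2}\Bigl[\frac{12\ell}{\epsilon}+6\ell^{2}+\frac{7\pi^{2}}{4}-12\Bigr]+O(\epsilon).
\end{equation}
The fourth term is
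\begin{equation}
m^{2}\Bigl[\frac{6}{\epsilon^{2}}+\frac{12\ell}{\epsilon}-\frac{5}{2\epsilon}+12\ell^{2}-5\ell+\frac{9\pi^{2}}{4}-\frac{401}{24}\Bigr]-\frac{j}{3}+O(\epsilon).
\end{equation}
Adding the two regions gives Eqs.~(\ref{Spoles}) and (\ref{S}). For $DBC$ neither $W$ nor $\T$ contains the mode zero, so the result extends to $m^{2}>-1$ by analyticity.

\section{Special values of the sunset}

\par We use the following property of the Mellin transform. Suppose the continuation of $\int_{0}^{\infty}\rho^{\sigma-1}f\,d\rho$ equals $-c/\sigma+c\gamma+c'+O(\sigma)$. Then $\int_{\delta}^{\infty}f\,d\rho/\rho=c\ell+c'+o(1)$, apart from negative powers of $\delta$. In each case below these powers cancel the ones in Eq.~(\ref{S}).

\subsection{$DBC$ at $m=0$}

\par The sums in Eq.~(\ref{W}) give $w=3\sum_{n\geq1}(2n+1)e^{-(2n+1)\rho}$, so that
\begin{equation}
f=\frac{4w\sinh\rho}{\rho}=\frac{1}{\rho}\Bigl[\frac{12}{e^{2\rho}-1}+6e^{-2\rho}\Bigr].
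\end{equation}
Its transform is $2^{1-\sigma}\Gamma(\sigma-1)[12\zeta(\sigma-1)+6]$. Hence $c=10=-6\T_{0}$ and $c'=-10(1-\ln2)-24\zeta'(-1)=6\T_{1}$. This gives $S=6\T_{1}-\frac13$.

\subsection{The limit $\omega\to0$ and $NBC$}

\par Write $w=s^{2}e^{-3\omega\rho}+w_{h}$, where every term of $w_{h}$ contains a mode above the lowest. The first piece contributes $4s^{2}(1-\ell-\ln8\omega)$ to Eq.~(\ref{S}). The remainder of $S$ is regular in $\omega$ at $\omega=0$. This gives Eq.~(\ref{Ssmall}), with
\begin{eqnarray}\label{Sh}
S_{h}&=&-2s^{2}+\lim_{\delta\to0}\Bigl\{4\int_{\delta}^{\infty}\frac{d\rho}{\rho}\,w_{h}-\frac{3}{\delta^{2}}-\frac{6(1+\tau)}{\delta}+(6H_{0}-4s^{2})\ell\nonumber\\
&&\qquad\qquad-\,j\Bigl(6\ell^{2}-5\ell+\frac{\pi^{2}}{2}-\frac{35}{8}\Bigr)\Bigr\}
\end{eqnarray}
evaluated at $m^{2}=-j$.

\par For $NBC$, $w_{h}=6\sum_{n\geq1}(n+1)e^{-2n\rho}$. The transform of $4w_{h}$ is $24\cdot2^{-\sigma}\Gamma(\sigma)[\zeta(\sigma-1)+\zeta(\sigma)]$. Hence $c=14$ and $c'=14\ln2+24\zeta'(-1)-12\ln2\pi$. The logarithms cancel in Eq.~(\ref{Sh}), and $S_{h}=c'-8$, as stated in Eq.~(\ref{dataN}).

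\subsection{$DBC$ at $m^{2}=-1$}

\par We group the terms of $w$ into shells labeled by $n\geq1$. The $n$th shell contains $R=2n+1$ triples of modes:
\begin{equation}
(n,k,n+1-k),\ 1\leq k\leq n;\qquad (n+1,k,n-k),\ 1\leq k<n;\qquad (1,n,n)\ \text{twice}.
\end{equation}
If $\Omega$ is the sum of the three masses of a triple, then $w_{h}=3\sum_{n\geq2}\sum_{\rm shell}e^{-\Omega\rho}$. Put $d_{k}=\omega_{k}-k$ and $h=H_{0}+\frac83$. Using $d_{k}=-1/2k+O(k^{-3})$ and Eq.~(\ref{H}), we have
\begin{equation}
\sum_{\rm shell}(\Omega-R)=(n+2)d_{n}+(n-1)d_{n+1}+4\sum_{k\leq n}d_{k}+2d_{1}=-2\ln R-h+O(R^{-2}).
\end{equation}

\par Now expand $e^{-\Omega\rho}$ to first order in $\Omega-R$. The remainder is positive. Its integral against $d\rho/\rho$ is $(\Omega-R)/R-\ln(\Omega/R)$, which is summable over all triples. Up to terms that vanish with $\delta$,
\begin{eqnarray}
4\int_{\delta}^{\infty}\frac{d\rho}{\rho}\,w_{h}&=&12\sum_{n\geq2}\Bigl[R\int_{\delta}^{\infty}\frac{d\rho}{\rho}\,e^{-R\rho}+\frac{2\ln R+h}{R}\,e^{-R\delta}-r_{n}\Bigr],\\
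r_{n}&=&\sum_{\rm shell}\ln\frac{\Omega}{R}+\frac{2\ln R+h}{R}.
\end{eqnarray}
The sums that depend on $\delta$ follow from $\sum_{R\ {\rm odd}}R^{-\sigma}=(1-2^{-\sigma})\zeta(\sigma)$. To the same accuracy,
\begin{subequations}
\begin{eqnarray}
12\sum_{n\geq2}R\int_{\delta}^{\infty}\frac{d\rho}{\rho}\,e^{-R\rho}&=&\frac{3}{\delta^{2}}+47\ell-2\ln2+36\ln3-12\zeta'(-1),\\
\sum_{n\geq2}\frac{e^{-R\delta}}{R}&=&\frac{\gamma+\ln2-\ell}{2}-\frac43,\\
\sum_{n\geq2}\frac{e^{-R\delta}\ln R}{R}&=&\frac{\ell^{2}+\ln^{2}2}{4}+\frac{\pi^{2}}{24}-\frac{\gamma\ln2-\gamma_{1}}{2}-\frac{\ln3}{3}.
\end{eqnarray}
\end{subequations}
All dependence on $\ell$ cancels in Eq.~(\ref{Sh}), and
\begin{eqnarray}\label{ShD}
S_{h}&=&-\frac{109}{8}+\frac{\pi^{2}}{2}-2\ln2+28\ln3+6\ln^{2}2-12\bigl[\zeta'(-1)+\gamma\ln2-\gamma_{1}\bigr]\nonumber\\
&&+\,h\bigl[6(\gamma+\ln2)-16\bigr]-12\sum_{n\geq2}r_{n}.
\end{eqnarray}

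\par This expression is exact, and its numerical value is easily estimated. With $h=4.87997$, the terms $-r_{2},\dots,-r_{7}$ are
\begin{equation}
0.41789,\quad 0.15009,\quad 0.07805,\quad 0.04753,\quad 0.03184,\quad 0.02275 .
\end{equation}
Expanding the logarithms to third order in the $d_{k}$ gives, for large $R$,
\begin{equation}
-r_{n}\simeq\frac{1+2\sum_{k}d_{k}^{2}}{R^{2}}+\frac{1}{R^{3}}\Bigl[4\ln R+\frac{25}{2}+4(\gamma-\ln2)-8E_{0}-\frac43\sum_{k}d_{k}^{3}\Bigr],
\end{equation}
that is, $3.346/R^{2}+(4\ln R+13.63)/R^{3}$. For $n=5,6,7$ the residue lies between $31/R^{4}$ and $36/R^{4}$. The two displayed terms contribute $0.1304$ to the tail $n\geq8$, and we estimate the residue to contribute $0.0012$. Thus $\sum_{n}r_{n}\simeq-0.880$ and $S_{h}\simeq-10.45$.

\begin{thebibliography}{99}
\bibitem{FB} M. E. Fisher and M. N. Barber, Phys. Rev. Lett. {\bf 28}, 1516 (1972).
\bibitem{NF} A. M. Nemirovsky and K. F. Freed, J. Phys. A {\bf 18}, L319 (1985); Nucl. Phys. B {\bf 270}, 423 (1986).
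\bibitem{SSL} M. V. S. Santos, J. B. da Silva Jr. and M. M. Leite, {\it Modern finite-size criticality: Dirichlet and Neumann boundary conditions}, arXiv:1509.05793.
\bibitem{SSL2} M. V. S. Santos, J. B. da Silva Jr. and M. M. Leite, arXiv:1701.01508.
\bibitem{Sym} K. Symanzik, Nucl. Phys. B {\bf 190}, 1 (1981).
\bibitem{Di} H. W. Diehl, in {\it Phase Transitions and Critical Phenomena}, Vol.~10, edited by C. Domb and J. L. Lebowitz (Academic, London, 1986).
\bibitem{KD} M. Krech and S. Dietrich, Phys. Rev. A {\bf 46}, 1886 (1992).
\bibitem{Cardy83} J. L. Cardy, J. Phys. A {\bf 16}, 3617 (1983).
\bibitem{Bissi} A. Bissi, P. Dey, J. Sisti and A. S\"oderberg, arXiv:2206.06326.
\bibitem{DGS} H. W. Diehl, D. Gr\"uneberg and M. A. Shpot, Europhys. Lett. {\bf 75}, 241 (2006).
\bibitem{GD} D. Gr\"uneberg and H. W. Diehl, Phys. Rev. B {\bf 77}, 115409 (2008), arXiv:0710.4436.
\bibitem{DKPW} O. Diatlyk, H. Khanchandani, F. K. Popov and Y. Wang, arXiv:2404.05815.
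\bibitem{OS} D. O'Connor and C. R. Stephens, Int. J. Mod. Phys. A {\bf 9}, 2805 (1994), arXiv:hep-th/9310198.
\bibitem{KaDo} B. Kastening and V. Dohm, Phys. Rev. E {\bf 81}, 061106 (2010), arXiv:0907.1613.
\bibitem{Sach} S. Sachdev, Phys. Rev. B {\bf 55}, 142 (1997), arXiv:cond-mat/9606083.
\bibitem{BN} E. Braaten and A. Nieto, Phys. Rev. D {\bf 51}, 6990 (1995), arXiv:hep-ph/9501375.
\bibitem{AMT} P. Arnold, G. Moore and B. Tom\'a\v{s}ik, Phys. Rev. A {\bf 65}, 013606 (2002).
\bibitem{KS} H. Kleinert and V. Schulte-Frohlinde, {\it Critical Properties of $\phi^{4}$-Theories} (World Scientific, Singapore, 2001).
\bibitem{BGS} D. J. Broadhurst, N. Gray and K. Schilcher, Z. Phys. C {\bf 52}, 111 (1991); M. Argeri, P. Mastrolia and E. Remiddi, Nucl. Phys. B {\bf 631}, 388 (2002).
\bibitem{AM} P. Arnold and G. D. Moore, Phys. Rev. E {\bf 64}, 066113 (2001).
\bibitem{Sun} X. Sun, Phys. Rev. E {\bf 67}, 066702 (2003), arXiv:hep-lat/0209144, Table I.
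\bibitem{Cardy84} J. L. Cardy, J. Phys. A {\bf 17}, L385 (1984).
\end{thebibliography}

\end{document}
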